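\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite,bm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{{\rm e}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CB}{{\mathcal B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}
\title[Phase diagram for the dispersion of inertial particles]
{\bf Uniform ergodicity and phase diagram of a model for turbulent
dispersion of inertial particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the white-noise model for the separation of two close heavy
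particles in a turbulent flow in $d\geq2$ dimensions. The associated complex
Riccati process is shown to be uniformly ergodic in the exact range of
parameters where it does not explode. We then study the sign of the top
Lyapunov exponent. It is positive for all Stokes times if and only if the
compressibility degree is at most $d/4$, and the coalescing phase is bounded
by a single critical line, whose asymptotics at small inertia we determine.
The main tool is an exact solution of a Poisson equation by the logarithmic
potential of the invariant measure.
\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

\noindent Heavy particles suspended in a turbulent fluid lag behind the flow,
and two of them that start close together may either separate or merge. The
outcome is decided by the sign of the top Lyapunov exponent $\lambda$. If the
Stokes time $\tau$ of the particles is long compared with the correlation time
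of the velocity gradients, the separation is modeled by a linear stochastic
differential equation (SDE) with two noise parameters $A$ and $B$
\cite{Piterbarg,WM,MW,MWDWL,Horvai,BCH}. Two limiting cases are solved. For
$d=1$ the model reduces to the Anderson problem of \cite{Halperin}, and
$\lambda$ changes sign at a critical inertia. This is the path-coalescence
transition \cite{WM}. For $\tau=0$ one has $\lambda=\frac12(d-2)A-B$, which is
positive when the compressibility degree $\wp$ is below $d/4$ \cite{LeJan,BH}.

For $\tau>0$ and $d\geq2$ no formula for $\lambda$ is known \cite{GM}, and the
phase diagram has been obtained from simulations and formal expansions
\cite{MW,MWDWL}. Mehlig and Wilkinson \cite{MW} predicted that in $d=2$ the
critical line is invisible in perturbation theory and is governed by an
exponentially small escape rate. A two-dimensional formula in terms of Airy
functions was proposed by Piterbarg \cite{Piterbarg}. It was later found to
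fail in general \cite{MW,Horvai}, although it was suggested in \cite{MW} that
it could be exact at one particular compressibility.

The rigorous theory was started by Gaw\c{e}dzki, Herzog and Wehr \cite{GHW}.
They proved ergodicity of the projectivized separation, showed that the
reduced process in the complex plane ($d=2$) or half-plane ($d\geq3$) does not
explode, and expressed $\lambda$ as an average over its invariant measure.
Their results do not give the sign of that average. Later work concerned the
planar equation. Uniqueness of the invariant measure for degenerate noise was
proved in \cite{BHW} for a family of planar systems. Convergence uniform in the
initial point was proved in \cite{AKM} for the purely quadratic drift and in
\cite{HM} for polynomial drifts with isotropic noise.

We strengthen the results of \cite{GHW} in two directions. First, we prove
uniform exponential ergodicity for the whole family of equations considered
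there, including the half-plane and degenerate noise, and show that their
condition for non-explosion is sharp. Second, we establish the phase diagram in
every dimension $d\geq2$. The exponent is strictly increasing in $A$ and lies
strictly above an explicit Airy expression. It is positive for all $\tau$
exactly when $\wp\leq d/4$, in particular for all incompressible flows. The two
phases are separated by the graph of one continuous function, which in $d=2$
has the asymptotics predicted in \cite{MW}. As far as we know, none of these
statements on $\lambda$ had been proved. One natural statement we obtain only
in part: that $\lambda$ has a single zero as a function of $\tau$ is proved for
$\wp$ slightly above $d/4$, and in general we show that it has finitely many.

We lift the reduced process to $\R^d$, as was done in \cite{MWDWL} for the
purpose of perturbation theory, and compactify it to a conformal diffusion on
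$S^d$. The logarithmic potential of its invariant measure solves the Poisson
equation for $\lambda$. This is a continuous-time relative of the pairing of
forward and backward stationary measures of random matrix products \cite{BL}.
The use of subharmonicity to bound an exponent from below goes back to Herman
\cite{Herman}.

Sec.~\ref{sec:basic} fixes the model and recalls what we need from \cite{GHW}.
Uniform ergodicity is proved in Sec.~\ref{sec:erg}. The diffusion on $S^d$ is
introduced in Sec.~\ref{sec:sphere}, and Sec.~\ref{sec:poisson} derives an
identity comparing the exponents of two such diffusions.
Sec.~\ref{sec:lyap} contains the phase diagram, and Sec.~\ref{sec:crit} studies
the critical line at small inertia. Appendix~\ref{app:A} treats the solvable
models used for comparison.

\section{\bf BASIC EQUATIONS}
\label{sec:basic}

\noindent The separation $\bm\rho\in\R^d$ and the rescaled relative velocity
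$\bm\chi$ obey
\begin{equation}
d\bm\rho=\tau^{-1}\bm\chi\,dt,\qquad
d\bm\chi=-\tau^{-1}\bm\chi\,dt+dS\,\bm\rho,
\end{equation}
where $S$ is a matrix Brownian motion with covariance
\[
\langle dS^i_j\,dS^k_l\rangle=\big(A\delta^{ik}\delta_{jl}
+B(\delta^i_j\delta^k_l+\delta^i_l\delta^k_j)\big)\,dt .
\]
We assume $d\geq2$ and $A>0$. Such a covariance exists when $A\geq|B|$ and
$A+(d+1)B\geq0$. The compressibility degree is $\wp=(A+(d+1)B)/(dA+2B)$, and
\[
\wp\leq d/4\quad\Longleftrightarrow\quad 2B\leq(d-2)A .
\]
Put $x=\frac12+\bm\rho\cdot\bm\chi/|\bm\rho|^2$ and
$y=|\bm\rho\wedge\bm\chi|/|\bm\rho|^2$, keeping the sign of
$\bm\rho\wedge\bm\chi$ if $d=2$. With time measured in units of $\tau$, these
variables solve
\begin{equation}
\label{red}
\begin{aligned}
dx&=(\alpha_1-x^2+y^2)\,dt+\sqrt{2\kappa_1}\,d\beta^1,\\
dy&=(\alpha_2-2xy+\nu\kappa_2\,y^{-1})\,dt+\sqrt{2\kappa_2}\,d\beta^2,
\end{aligned}
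\end{equation}
where $\beta^1,\beta^2$ are independent Brownian motions and
\begin{equation}
\label{par}
\alpha_1=\tfrac14,\quad\alpha_2=0,\quad\nu=d-2,\quad
\kappa_1=\tfrac12\tau(A+2B),\quad\kappa_2=\tfrac12\tau A .
\end{equation}
Following \cite{GHW}, we also consider \eqref{red} for arbitrary
$\alpha_1,\alpha_2\in\R$, $\nu\geq0$, $\kappa_1\geq0$ and $\kappa_2>0$. The
state space $Q$ is $\R^2$ if $\nu=0$ and $\{y>0\}$ if $\nu>0$.

\begin{theo}[{\cite[Secs.~8 and 9]{GHW}}]
\label{thm:GHW}
If $\nu=0$ or $\nu\geq1$, the solution of \eqref{red} almost surely never
leaves $Q$. It has an invariant probability measure $\bar\mu$, which is unique
if $\kappa_1>0$. For the parameters \eqref{par}, the top Lyapunov exponent of
$(\bm\rho,\bm\chi)$ is given by
\begin{equation}
\label{lam}
\tau\lambda=\int x\,d\bar\mu-\tfrac12 .
\end{equation}
\end{theo}

\noindent We take \eqref{lam} as the definition of $\lambda$ in the larger
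range $A>0$, $A+2B>0$. Below, $c,c',\dots$ denote positive constants that may
change from line to line.

\section{\bf UNIFORM ERGODICITY IN THE COMPLEX (HALF-)PLANE}
\label{sec:erg}

\noindent Let $\CM$ be the generator of \eqref{red}, $P_t$ its transition
kernel, and $\zeta$ the time at which the solution leaves all compact subsets
of $Q$.

\begin{theo}
\label{thm:erg}
Let $\alpha_1,\alpha_2\in\R$, $\kappa_1\geq0$ and $\kappa_2>0$.
\begin{enumerate}[\rm(a)]
\item If $\nu=0$ or $\nu\geq1$, the invariant probability measure is unique and
\[
\sup_{w\in Q}\|P_t(w,\cdot)-\bar\mu\|_{TV}\leq c\,\ee^{-c't}.
\]
\item If $0<\nu<1$, then $\zeta<\infty$ almost surely for every initial point.
\end{enumerate}
\end{theo}

\noindent The proof uses a bounded Lyapunov function.

\begin{lem}
\label{lem:V}
For every $\nu\geq0$ there are a bounded $V\in C^\infty(Q)$ and a compact set
$K\subset Q$ such that $\CM V\geq1$ on $Q\setminus K$.
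\end{lem}

\begin{proof}
Let $r^2=x^2+y^2$, $p=x/(1+r^2)$ and $q=y/(1+r^2)$. The quadratic part
$\CM_0=(y^2-x^2)\partial_x-2xy\partial_y$ of the generator gives
\[
\CM_0p=\frac{r^4+y^2-x^2}{(1+r^2)^2},\qquad \CM_0q^2=-4pq^2 .
\]
Since $p$ and $q^2$ are even in $y$, the remaining terms of $\CM p$ and
$\CM q^2$ are smooth on $\R^2$, and they are $O(r^{-2})$ at infinity. Thus
$\CM p$ and $\CM q^2$ extend continuously to the closure of $Q$ in
$\R^2\cup\{\infty\}$, with the values $1$ and $0$ at $\infty$. On $\{y=0\}$ we
have $\CM q^2=2\kappa_2(1+\nu)(1+x^2)^{-2}>0$. Hence, for $N$ large,
$\CM(p+Nq^2)$ is positive on the compact boundary of $Q$, and so bounded away
from zero near it. Take for $V$ a large multiple of $p+Nq^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Let $T_K$ be the hitting time of $K$. By Dynkin's formula,
$E_w[T_K\wedge\zeta]\leq2\sup|V|$. With $t_1=4\sup|V|$ we get
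\begin{equation}
\label{ret}
P_w[T_K\wedge\zeta\leq t_1]\geq\tfrac12\qquad\text{for all }w\in Q .
\end{equation}

(a) Here $\zeta=\infty$ by Theorem \ref{thm:GHW}. The first bracket of
$\partial_y$ with the drift has $\partial_x$-component $2y$, and the second has
$\partial_x$-component $2$. So the parabolic H\"ormander condition holds, and
$P_t$ has a density $p_t(w,w')$ which is smooth in $(t,w,w')$ \cite{Hoerm,IK}.
Choose $y_*>0$ so large that $x_*=(\alpha_1+y_*^2)^{1/2}>1+\max_K|x|$, and put
$w_*=(x_*,y_*)$. By continuity, $p_1\geq c$ on $U\times U'$ for some
neighborhood $U$ of $w_*$ and some non-empty open set $U'$.

The noise in the second equation lets us prescribe the path $y(t)$. Starting
in $K$, move $y$ to $y_*$ so quickly that $x$ changes by less than $\frac12$,
and then hold it there. From that moment $\dot x=x_*^2-x^2$, so $x\to x_*$
uniformly in the initial point. By the support theorem \cite{SV} there is $t_0$
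such that $P_t(w,U)>0$ for all $w\in K$ and $t\geq t_0$. This function of
$(t,w)$ is lower semicontinuous, so it has a positive minimum on
$[t_0,t_0+t_1]\times K$. Now \eqref{ret} and the strong Markov property give
\[
P_{t_0+t_1+1}(w,dw')\geq c'\,1_{U'}(w')\,dw'\qquad\text{for all }w\in Q .
\]
This is Doeblin's condition, which implies (a).

(b) Take $R$ such that $|x|,y\leq R-3$ on $K$, and stop the process when it
leaves the box $\{|x|<R,\ 0<y<R\}$. There the drift $\alpha_2-2xy$ is bounded,
and we remove it by Girsanov's theorem. Under the new measure, $y$ is a
multiple of a Bessel process of dimension $1+\nu<2$, independent of $\beta^1$.
Fix $s>0$ so small that in time $s$ the drift of $x$ moves it by at most $1$.
With probability bounded below uniformly on $K$, the Bessel process reaches $0$
before time $s$ and before reaching $R$, while $\sqrt{2\kappa_1}|\beta^1|$
stays below $1$. The Girsanov density has bounded second moment, so
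$\inf_KP_w[\zeta\leq s]>0$ by the Cauchy--Schwarz inequality. With \eqref{ret}
this gives $\inf_QP_w[\zeta\leq t_1+s]>0$, and (b) follows by iteration.
\end{proof}

\section{\bf LIFT OF THE PROCESS TO $S^d$}
\label{sec:sphere}

\noindent From now on $w=(x,y)\in\R\times\R^{d-1}$, and $e_1,\dots,e_d$ is the
standard basis. For $\alpha\geq0$ and a diagonal matrix $C$ put
\[
v(w)=(\alpha+|w|^2)e_1-2xw,\qquad D_C=\sum_jC_{jj}\,\partial_j^2,\qquad
L_C=v\cdot\nabla+D_C .
\]
We have $\dv v=-2dx$, and expanding both sides shows that
\begin{equation}
\label{key}
\big(v(w)-v(w')\big)\cdot(w+w')=(x'-x)\,|w+w'|^2 .
\end{equation}
The inversion $w\mapsto w/|w|^2$ exchanges the constant field $e$ with the
field $|w|^2e-2(e\cdot w)w$. Hence $v$ and the $\partial_j$ are smooth vector
fields on $S^d=\R^d\cup\{\infty\}$, and for $C\geq0$ the operator $L_C$
generates a diffusion on $S^d$. Let $\psi=\frac12\ln(1+|w|^2)$. The function
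\[
f_C=x+L_C\psi=\frac{(1+\alpha)x}{1+|w|^2}+D_C\psi
\]
is smooth on $S^d$. For an invariant probability measure $\mu$ of $L_C$ we
write
\[
G(\mu)=\int f_C\,d\mu .
\]

\begin{lem}
\label{lem:inv}
Let $C>0$. Then $L_C$ has a unique invariant probability measure $\mu_C$, and
$\mu_C$ has a smooth density on $S^d$. Its Lebesgue density $\eta$ is positive
on $\R^d$ and satisfies $\partial^k\eta=O(|w|^{-2d-|k|})$. Moreover,
\begin{equation}
\label{gam}
\gamma(\alpha,C):=\int x\,\eta\,dw=G(\mu_C)
=\frac1{2d}\int\frac{\nabla\eta\cdot C\nabla\eta}{\eta}\,dw>0 .
\end{equation}
The function $\gamma$ is continuous, and
$\gamma(s^2\alpha,s^3C)=s\,\gamma(\alpha,C)$ for $s>0$.
\end{lem}

\begin{proof}
For $j\geq2$, the bracket $[\partial_j,v]$ is twice the generator of rotations
in the $(e_1,e_j)$-plane. Its bracket with $v$ is therefore a non-zero multiple
of $(\alpha+|w|^2)e_j-2w_jw$. These fields and $v$ span the tangent space at
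$\infty$, so $L_C^\dagger$ is hypoelliptic on $S^d$ \cite{Hoerm}. Invariant
measures exist by compactness and have smooth densities on $S^d$, which gives
the decay of $\eta$. On $\R^d$ the equation
\begin{equation}
\label{FP}
D_C\eta=\dv(v\eta)
\end{equation}
is elliptic, so $\eta>0$. Distinct ergodic measures are mutually singular, and
uniqueness follows.

As $d\geq2$, the decay of $\eta$ justifies the integration by parts
$\int\eta L_C\psi=0$. Hence $\gamma=G(\mu_C)$. Multiplying \eqref{FP} by
$\ln(1+\eta/\epsilon)$ and integrating by parts gives
\[
\int\frac{\nabla\eta\cdot C\nabla\eta}{\eta+\epsilon}\,dw
=2d\int x\,\Big(\int_0^\eta\frac{t\,dt}{t+\epsilon}\Big)dw ,
\]
and $\epsilon\downarrow0$ yields the last formula in \eqref{gam}. (This is an
instance of the Fisher information identity of \cite{BBP}.) Weak limits of
invariant measures are invariant for the limiting parameters, so uniqueness and
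$\gamma=G(\mu_C)$ imply continuity. The scaling relation comes from
$w(t)\mapsto s\,w(st)$.
\end{proof}

Let $\alpha=\frac14$ and $C=\diag(\kappa_1,\kappa_2,\dots,\kappa_2)$. Then
$(x,|y|)$, or $(x,y)$ if $d=2$, solves \eqref{red} with the parameters
\eqref{par}. By Theorem \ref{thm:GHW} the image of $\mu_C$ is $\bar\mu$, so
\begin{equation}
\label{lamgam}
\tau\lambda=\gamma(\tfrac14,C)-\tfrac12,\qquad
C=\tau\hat C,\quad\hat C=\tfrac12\diag(A+2B,A,\dots,A).
\end{equation}
For $\alpha=\frac14$ the zeros of $v$ are $w_\pm=\pm\frac12e_1$. We shall need
the following facts about weak noise.

\begin{lem}
\label{lem:weak}
Let $\alpha=\frac14$, $\kappa\to0$ and $C/\kappa\to C_0>0$. Let $\CB$ be a
fixed ball centered at $w_+$.
\begin{enumerate}[\rm(i)]
\item $\mu_C(S^d\setminus\CB)=O(\kappa^N)$ for every $N$. Restricted to $\CB$,
the variable $\xi=(w-w_+)/\sqrt\kappa$ converges in law, and with all moments,
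to the centered Gaussian vector with covariance $C_0$.
\item On compact subsets of $\R^d$ we have
$|\partial^k\eta|\leq c_k\kappa^{-|k|}\eta$ and
$\eta(w)\leq c\kappa^{-d}\mu_C(\{w':|w'-w|<\kappa\})$.
\item $\int|\nabla\sqrt\eta\,|^2dw=O(\kappa^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $g=|w-w_+|^2/(|w-w_+|^2+|w-w_-|^2)$ is smooth on $S^d$ with values
in $[0,1]$, so $\nabla g\cdot C\nabla g\leq c\kappa g(1-g)$. It equals $1$ only
at $w_-$, where it has a non-degenerate maximum, so
$D_Cg\leq-c\kappa+c'\kappa(1-g)$. By \eqref{key}, $v\cdot\nabla g=-2g(1-g)$.
Therefore
\[
L_Cg^k\leq-2k\,g^k(1-g)-ck\kappa\,g^{k-1}+c_k\kappa\,g^{k-1}(1-g),
\qquad k\geq1 .
\]
Integrate against $\mu_C$. By induction, $\int g^k(1-g)\,d\mu_C=O(\kappa^k)$,
and then $\int g^{k-1}d\mu_C=O(\kappa^{k-1})$ for all $k$. This gives the first
claim of (i) and bounds all moments of $\xi$ on $\CB$. Any limit law of $\xi$
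is invariant for $-\xi\cdot\nabla+D_{C_0}$, so it is the stated Gaussian.

For (ii), the function $\xi\mapsto\eta(w+\kappa\xi)$ solves a uniformly
elliptic equation with uniformly smooth coefficients on a ball of radius $2$.
Apply the Harnack inequality and interior estimates \cite{GT}. Claim (iii)
follows from \eqref{gam}, since $G(\mu_C)$ is bounded.
\end{proof}

\section{\bf POISSON EQUATION AND COMPARISON OF EXPONENTS}
\label{sec:poisson}

\noindent Fix $\alpha\geq0$ and $C>0$, write $\gamma=\gamma(\alpha,C)$, and
define
\[
u(w)=\int\ln|w+w'|\,\eta(w')\,dw' .
\]

\begin{prop}
\label{prop:poisson}
The function $u-\psi$ extends smoothly to $S^d$, and
\begin{equation}
\label{poisson}
L_Cu+x=\gamma\qquad\text{on }\R^d .
\end{equation}
\end{prop}

\begin{proof}
Up to an additive constant, $\ln|w+w'|-\psi(w)-\psi(w')$ is the logarithm of
the chordal distance between $w$ and $-w'$ on $S^d$. Thus $u-\psi$ is, up to a
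constant, the convolution of an integrable rotation-invariant kernel with a
smooth density on the sphere. It is therefore smooth.

Put $W=w+w'$. Using \eqref{FP} and the decay of $\eta$,
\[
D_Cu(w)=\int\ln|W|\,\dv(v\eta)(w')\,dw'
=-\int\frac{v(w')\cdot W}{|W|^2}\,\eta(w')\,dw' .
\]
Adding $v\cdot\nabla u$ and using \eqref{key}, we get
$L_Cu(w)=\int(x'-x)\,\eta(w')\,dw'=\gamma-x$.
\end{proof}

\begin{defn}
A diagonal matrix $H$ is \emph{admissible} if $\tr H>0$ and
$\tr H\geq2\max_jH_{jj}$. Its entries are allowed to be negative.
\end{defn}

\begin{prop}
\label{prop:comp}
Let $C'\geq0$ be diagonal, and let $\mu'$ be an invariant probability measure of
$L_{C'}$ with $\mu'(\{\infty\})=0$. Then
\begin{equation}
\label{comp}
\gamma(\alpha,C)-G(\mu')=\int D_{C-C'}u\;d\mu' .
\end{equation}
If $C-C'$ is admissible, then $\gamma(\alpha,C)>G(\mu')$.
\end{prop}

\begin{proof}
Put $H=C-C'$. By \eqref{poisson}, we have $L_{C'}(u-\psi)+f_{C'}=\gamma-D_Hu$
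on $\R^d$. The left side is smooth on $S^d$, and its first term has zero mean
under $\mu'$. This proves \eqref{comp}.

Let $H$ be admissible. If $d=2$, then $H=sI$ with $s>0$, and
$D_Hu(w)=2\pi s\,\eta(-w)>0$. If $d\geq3$, the second derivatives of $\ln|W|$
are locally integrable, and
\begin{equation}
\label{kernel}
D_Hu(w)=\int\frac{W\cdot\big((\tr H)I-2H\big)W}{|W|^4}\,\eta(w')\,dw' .
\end{equation}
The matrix in the numerator is non-negative and has trace $(d-2)\tr H>0$. So
again $D_Hu>0$ everywhere on $\R^d$.
\end{proof}

\section{\bf TOP LYAPUNOV EXPONENT}
\label{sec:lyap}

\noindent In this section and the next, $\alpha=\frac14$ unless indicated
otherwise. Put $\Lambda(0)=0$ and, with $z=\frac14|\theta|^{-2/3}$,
\[
\Lambda(\theta)=-\frac12+
\begin{cases}
\ \theta^{1/3}\,\dfrac{\Ai(z)\Ai'(z)+\Bi(z)\Bi'(z)}{\Ai(z)^2+\Bi(z)^2}
&\text{for }\theta>0,\\[3mm]
\ -|\theta|^{1/3}\,\dfrac{\Ai'(z)}{\Ai(z)}&\text{for }\theta<0 .
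\end{cases}
\]
Let $C_\theta=\diag(\theta,0,\dots,0)$ for $\theta\geq0$, and
$C_\theta=\diag(0,|\theta|,0,\dots,0)$ for $\theta<0$. The next lemma is proved
in Appendix \ref{app:A}.

\begin{lem}
\label{lem:airy}
For every $\theta\in\R$, the operator $L_{C_\theta}$ has an invariant
probability measure $m_\theta$ with $m_\theta(\{\infty\})=0$ and
$G(m_\theta)=\Lambda(\theta)+\frac12>0$. For $\theta>0$ it is the only one
carried by the circle $\Sigma=\{y=0\}\cup\{\infty\}$. There is $\theta_*>0$
such that $\Lambda<0$ on $(0,\theta_*)$ and $\Lambda>0$ outside $[0,\theta_*]$.
\end{lem}

\noindent The number $\theta_*\approx1.77$ is the critical point of the
one-dimensional model \cite{WM}. We can now state the main result.

\begin{theo}
\label{thm:main}
Let $d\geq2$, $A>0$, $A+2B>0$ and $\tau>0$.
\begin{enumerate}[\rm(a)]
\item At fixed $B$ and $\tau$, the exponent $\lambda$ is strictly increasing in
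$A$. If $d\geq3$, then $\tau\lambda$ is also strictly increasing in $\kappa_2$
at fixed $\kappa_1$.
\item We have $\tau\lambda>\Lambda(\theta)$, where
\[
\theta=\tau B\quad\text{if }d=2,\qquad
\theta=\tau\big(|B|-\tfrac12(d-2)A\big)\quad\text{if }d\geq3 .
\]
\item The exponent $\lambda$ is positive for all $\tau>0$ if and only if
$2B\leq(d-2)A$. Otherwise it is negative for small $\tau$, positive for
$\tau\geq\theta_*/B$, and vanishes for finitely many $\tau$.
\item There is a continuous function $h_d:\R\to[0,\infty)$, positive exactly on
$(0,\theta_*)$, such that
\[
\operatorname{sgn}\lambda=\operatorname{sgn}\big(\tau A-h_d(\tau B)\big).
\]
\end{enumerate}
\end{theo}

\begin{proof}
(a) By \eqref{lamgam}, raising $A$ adds to $C$ a positive multiple of $I$, and
raising $\kappa_2$ adds a positive multiple of $\diag(0,1,\dots,1)$. The first
matrix is admissible for $d\geq2$ and the second for $d\geq3$. Apply
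Proposition \ref{prop:comp} with $\mu'=\mu_{C'}$.

\smallskip
(b) We apply Proposition \ref{prop:comp} with $\mu'=m_\theta$, so we must check
that $H=C-C_\theta$ is admissible. If $d=2$, then $\theta=\kappa_1-\kappa_2$
and $H=\min(\kappa_1,\kappa_2)I$. If $d\geq3$, then
$\theta=|\kappa_1-\kappa_2|-(d-2)\kappa_2$. When $\theta\geq0$, necessarily
$\kappa_1>\kappa_2$, and $H=\kappa_2\diag(d-1,1,\dots,1)$. When $\theta<0$, we
have $H=\diag(\kappa_1,\kappa_2+\theta,\kappa_2,\dots,\kappa_2)$, whose largest
entry is $\max(\kappa_1,\kappa_2)$ and whose trace is twice that number. In all
cases $H$ is admissible.

For $B\geq0$ we may also compare with $m_{\tau B}$, since
$C-C_{\tau B}=\kappa_2I$. This gives, in every dimension,
\begin{equation}
\label{LB}
\tau\lambda>\Lambda(\tau B).
\end{equation}

\smallskip
(c) If $2B\leq(d-2)A$, then $\theta\leq0$ in (b). (For $d\geq3$ and $B<0$, use
$|B|<A/2$.) Hence $\lambda>0$.

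Suppose now that $\hat\delta=B-\frac12(d-2)A>0$. Positivity for
$\tau B\geq\theta_*$ follows from \eqref{LB}. To treat small $\tau$, put
$W=w+w_+$, $R=2\tr\hat C+2$ and $\varphi=\frac12\ln(|W|^2+R\tau)$. The function
$\varphi-\psi$ is smooth on $S^d$, so $\gamma=\int(x+L_C\varphi)\,d\mu_C$. By
\eqref{key}, $v\cdot W=(\frac12-x)|W|^2$. Therefore $\lambda=\int F_\tau\,d\mu_C$,
where
\[
F_\tau=\frac1{|W|^2+R\tau}\Big(R(x-\tfrac12)+\tr\hat C
-\frac{2\,W\cdot\hat CW}{|W|^2+R\tau}\Big).
\]
For $x\leq0$ we have $F_\tau\leq-(|W|^2+R\tau)^{-1}$. It follows that, as
$\tau\to0$, the functions $\max(F_\tau,-\hat\delta)$ converge uniformly on
$S^d$ to a continuous function. Its value at $w_+$ is $-\hat\delta$, because
$\tr\hat C-2\hat C_{11}=-\hat\delta$. By Lemma \ref{lem:weak}(i),
$\limsup_{\tau\to0}\lambda\leq-\hat\delta<0$.

The zeros of $\lambda$ thus lie in a compact interval of $\tau$, and it remains
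to show that $\lambda$ is real-analytic. By scaling,
\begin{equation}
\label{scal}
\tau\lambda+\tfrac12=\tau^{1/3}\gamma(\tfrac14\tau^{-2/3},\hat C),
\end{equation}
so we need analyticity of $\gamma$ in $\alpha$. Let $T_\alpha$ be the time-one
transition operator of \eqref{red} with $\alpha_1=\alpha$, acting on bounded
functions on $Q$. Girsanov's formula
\[
T_{\alpha+s}\phi=E\Big[\phi(w(1))\,
\exp\Big(\frac{s\beta^1(1)}{\sqrt{2\kappa_1}}-\frac{s^2}{4\kappa_1}\Big)\Big]
\]
shows that it is an entire function of $s$ in the operator norm. By Theorem
\ref{thm:erg}, $1$ is a simple isolated eigenvalue of $T_\alpha$. Hence
$\bar\mu$, as a functional on bounded functions, is analytic in $\alpha$
\cite{Kato}. Finally $\gamma=\int f_C\,d\bar\mu$, where $f_C$ is a bounded
function of $(x,|y|)$ that is affine in $\alpha$.

\smallskip
(d) Write $a=\tau A$ and $b=\tau B$, so that $\tau\lambda$ is a continuous
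function of $(a,b)$. For $b\notin(0,\theta_*)$ it is positive by (c) and
\eqref{LB}, and we set $h_d(b)=0$. Fix $b\in(0,\theta_*)$. The function
$a\mapsto\tau\lambda$ is strictly increasing. It tends to $+\infty$ as
$a\to\infty$, since $\gamma\sim(a/2)^{1/3}\gamma(0,I)$ by Lemma \ref{lem:inv}.
We claim that it is negative for small $a$.

Let $\mu_0$ be a weak limit point of $\mu_C$ as $a\to0$. It is invariant for
$L_{C_b}$, and $\gamma\to G(\mu_0)$ along the subsequence. The diffusion
generated by $L_{C_b}$ preserves both $\Sigma$ and its complement. So
$\mu_0=s\,m_b+(1-s)\mu''$, where $s\in[0,1]$ and $\mu''$ is invariant and
carried by the complement of $\Sigma$. There the function $\ell=\ln|y|-2\psi$
satisfies $L_{C_b}\ell=-2f_{C_b}$, and $\partial_x\ell$ is bounded. Apply
It\^o's formula to $\ell$ along the stationary process with law $\mu''$ and
divide by $t$. The increment of $\ell$ and the martingale term both tend to $0$
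in probability. Hence so does the time average of the bounded function
$f_{C_b}$, and $G(\mu'')=0$. We conclude that
$G(\mu_0)=s(\Lambda(b)+\frac12)<\frac12$, which proves the claim.

Thus there is a unique zero $a=h_d(b)>0$. For every $b_0\in\R$ and every
positive $a\neq h_d(b_0)$ in the allowed range, $\lambda(a,b)$ keeps its sign
for $b$ near $b_0$. Together with the monotonicity in $a$, this gives the
continuity of $h_d$, also at $0$ and $\theta_*$.
\end{proof}

\begin{rem}
By (c), $\lambda>0$ for every incompressible flow. For example,
$\tau\lambda>\Lambda(-\tau A/3)$ in $d=2$ and $\tau\lambda>\Lambda(-\tau A/4)$
in $d=3$. Since flows satisfy $B\leq A$, none of them has a coalescing phase
when $d\geq4$. By \eqref{scal} and Lemma \ref{lem:inv}, we also have
$\lambda\sim\gamma(0,\hat C)\,\tau^{-2/3}$ as $\tau\to\infty$ with a positive
constant, as argued in \cite{Horvai,BCH}.
\end{rem}

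\begin{rem}
The variables of \cite{MW,MWDWL} are $\epsilon^2=\kappa_1$ and
$\Gamma=\kappa_2/\kappa_1$. In $d=2$ the Airy expression discussed in \cite{MW}
is $\Lambda((1-\Gamma)\epsilon^2)=\Lambda(\tau B)$. Part (b) shows that it is a
strict lower bound for all $\Gamma>0$. In particular it is not exact at
$\Gamma=2$, contrary to the suggestion made there.
\end{rem}

\section{\bf CRITICAL LINE AT SMALL INERTIA}
\label{sec:crit}

\begin{theo}
\label{thm:asym}
Let $a=h_d(b)$. As $b\downarrow0$,
\[
b=\exp\Big(-\frac{1+o(1)}{3a}\Big)\ \ \text{if }d=2,\qquad
b=\frac{d-2}2\,a\,\big(1+(d-1)a+o(a)\big)\ \ \text{if }d\geq3 .
\]
If $d=2$ and $B=0$, then $\tau\lambda=\exp(-(1+o(1))/(3\tau A))$ as $\tau\to0$.
\end{theo}

\noindent For $d=2$ the critical line thus reads
$1-\Gamma=\exp(-(1+o(1))/(6\epsilon^2))$, with the exponent predicted in
\cite{MW}.

\begin{theo}
\label{thm:uniq}
For each $d\geq2$ there is $\epsilon_d>0$ such that, if
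$0<2B-(d-2)A<\epsilon_dA$, then $\lambda$ vanishes for exactly one $\tau$.
\end{theo}

We prove the two theorems together. Put $\kappa=\kappa_2=a/2$ and
$\delta=\kappa_1-(d-1)\kappa_2=b-\frac12(d-2)a$. We consider sequences of
parameters with
\begin{equation}
\label{near}
\kappa\to0,\qquad 0\leq\delta=o(\kappa).
\end{equation}
Lemma \ref{lem:weak} then applies with $C_0=\diag(d-1,1,\dots,1)$, and we let
$\CB$ have radius $\frac14$. Points of the critical line with $b\downarrow0$
satisfy \eqref{near}. Indeed, $a\to0$ by continuity of $h_d$, and $\delta>0$ by
Theorem \ref{thm:main}(c). For fixed $s>0$, the exponent is negative near the
origin on the ray $\delta=sa$, so $\delta<sa$ on the critical line for small
$b$. Since $v(w_+)=0$, the Poisson equation \eqref{poisson} gives
\begin{equation}
\label{one}
\tau\lambda=D_Cu(w_+).
\end{equation}

If Theorem \ref{thm:uniq} fails, there is a sequence of pairs $(A,B)$ with
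$\delta/\kappa\downarrow0$, each having two zeros $\tau<\tau'$. Both $\tau A$
and $\tau'A$ are at most $\max h_d$. They tend to $0$, because $\lambda>0$ when
$\delta=0$. So both zeros satisfy \eqref{near}, and
$\delta'/\kappa'=\delta/\kappa$, where primes refer to $\tau'$. As $C-C'$ is a
non-zero multiple of $C$, the identity \eqref{comp} gives
\begin{equation}
\label{two}
\int D_Cu\;d\mu_{C'}=0 .
\end{equation}
We shall show that \eqref{one} and \eqref{two} are incompatible.

\subsection{$d=2$ case}

Here $\delta=b$ and $D_Cu(w)=2\pi\kappa\,\eta(-w)+\delta\,\partial_x^2u(w)$.

\begin{lem}
\label{lem:LD}
Under \eqref{near}, $\kappa\ln\eta(w_-)\to-\frac16$ and
$\partial_x^2u(w_+)\to-1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:weak}(ii), the functions $\kappa\ln\eta$ are uniformly
Lipschitz on the unit disk. For the first claim it is therefore enough to
estimate the mass of small fixed sets near $w_-$. Let $0<\epsilon<\frac14$ and
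$k(x)=\frac14-x^2$, so that $\int_{-1/2}^{1/2}k\,dx=\frac16$.

\emph{Lower bound.} From a point at distance at most $r$ from $w_+$, go
straight to $(\frac12-r,0)$ in unit time. Then follow $\dot x=-k(x)$ along the
real axis until $x=-\frac12+\frac\epsilon2$. The action
$\frac14\int(\dot w-v)\cdot C^{-1}(\dot w-v)\,dt$ of this path is at most
$(\frac16+O(r^2))/\kappa$. By the Freidlin--Wentzell lower bound \cite{FW},
which is uniform in the initial point, the process ends within $\epsilon$ of
$w_-$ with probability at least $\exp(-(\frac16+O(r^2)+o(1))/\kappa)$. The
starting ball has mass tending to $1$ and $r$ is arbitrary. By invariance,
\[
\liminf\kappa\ln\mu_C(\{|w-w_-|<\epsilon\})\geq-\tfrac16 .
\]

\emph{Upper bound.} Let $U(x)=\int_x^{1/2}\max(k,0)\,dx'$ and
$\Phi=\exp((1-\epsilon)U(x)/\kappa_1)$. This is a bounded $C^{1,1}$ function,
and $\int L_C\Phi\,d\mu_C=0$ by the decay of $\eta$. We have $L_C\Phi=0$ for
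$|x|>\frac12$. For $|x|<\frac12$, dropping the non-positive term
$y^2\partial_x\Phi$,
\[
L_C\Phi\leq(1-\epsilon)\big(2x-\epsilon k^2/\kappa_1\big)\Phi .
\]
Where the right side is positive, $x>0$ and $k^2\leq\kappa_1/\epsilon$. There
$U\leq2k^2$, so $L_C\Phi\leq\ee^{2/\epsilon}$ everywhere. On the strip
$-\frac12<x<-\frac12+\epsilon$ we have $L_C\Phi\leq-\Phi/4$ and
$U\geq\frac16-\epsilon$. Hence the strip has mass at most
$4\ee^{2/\epsilon}\exp(-(1-\epsilon)(\frac16-\epsilon)/\kappa_1)$. Letting
$\epsilon\downarrow0$ proves the first claim.

For the second, write $\partial_x^2u(w_+)=\int\ln|w+w_+|\,\partial_x^2\eta\,dw$
and split $\eta$ by a smooth cutoff around $w_-$. Near $w_-$, the density and
its derivatives are $O(\kappa^N)$ by Lemma \ref{lem:weak}(i),(ii), so that part
tends to $0$. In the other part we integrate by parts twice. By Lemma
\ref{lem:weak}(i), it tends to the value of $\partial_x^2\ln|W|$ at $W=e_1$,
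which is $-1$.
\end{proof}

By the lemma and \eqref{one},
\begin{equation}
\label{d2}
\tau\lambda=2\pi\kappa\,\eta(w_-)-\delta\,(1+o(1)),\qquad
\eta(w_-)=\ee^{-(1+o(1))/(6\kappa)} .
\end{equation}
Setting $\lambda=0$, or $\delta=0$, gives the two-dimensional statements of
Theorem \ref{thm:asym}.

Now suppose that there are two zeros. By \eqref{d2}, both
$\kappa\ln(\delta/\kappa)$ and $\kappa'\ln(\delta/\kappa)$ tend to $-\frac16$,
so $\kappa'/\kappa\to1$. We claim that $\int\partial_x^2u\,d\mu_{C'}\to-1$.
This integral is a bilinear form in $(\eta,\eta')$, and it is bounded on
$L^2\times L^2$ because its Fourier multiplier is bounded. Lemma
\ref{lem:weak}(iii) and the Sobolev inequality give
$\|\eta\|_{3}=O(\kappa^{-1})$. Interpolating with Lemma \ref{lem:weak}(i), we
get $\|\eta\|_2=O(\kappa^{-1})$ and $\|\eta1_{\CB^c}\|_2=O(\kappa^N)$, and the
same holds for $\eta'$. So only $\CB\times\CB$ contributes. There the kernel is
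smooth, and the claim follows. Comparing \eqref{two} with \eqref{d2}, we obtain
\begin{equation}
\label{ratio}
\int\frac{\eta(-w)}{\eta(w_-)}\,\mu_{C'}(dw)\longrightarrow1 .
\end{equation}

On the other hand, $v$ is even, so \eqref{FP} shows that $\check\eta(w)=\eta(-w)$
solves $L_C\check\eta=4x\check\eta$. By the Harnack inequality, a subsequence of
the functions $\xi\mapsto\check\eta(w_++\sqrt\kappa\,\xi)/\eta(w_-)$ converges
locally uniformly to a positive solution of
\[
\Delta\phi-\xi\cdot\nabla\phi=2\phi,\qquad\phi(0)=1 .
\]
The angular average of $\phi$ is the regular radial solution
$\ee^{|\xi|^2/2}$. So $\phi$ has infinite integral against the standard Gaussian
measure. By Lemma \ref{lem:weak}(i), the left side of \eqref{ratio} tends to
$\infty$ along the subsequence. This contradiction proves Theorem
\ref{thm:uniq} for $d=2$.

\subsection{$d\geq3$ case}

Write $W=(X,Y)$. For $H=C$, the kernel in \eqref{kernel} is
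\[
-\frac{\delta}{|W|^2}+2(\kappa_1-\kappa_2)\frac{|Y|^2}{|W|^4},\qquad
\kappa_1-\kappa_2=(d-2)\kappa\,(1+o(1)).
\]
In \eqref{one} we integrate it against $\eta$, with $W=w+w_+$. The complement of
$\CB$ contributes $O(\kappa^N)$, because $\eta=O(\kappa^N)$ near the integrable
singularity at $w_-$. On $\CB$, Lemma \ref{lem:weak}(i) shows that the mean of
$|W|^{-2}$ tends to $1$ and that the mean of $|Y|^2/|W|^4$ is
$(d-1)\kappa(1+o(1))$. So at a zero of $\lambda$,
\begin{equation}
\label{d3}
\delta=2(d-1)(d-2)\,\kappa^2\,(1+o(1)),
\end{equation}
which completes the proof of Theorem \ref{thm:asym}.

If there are two zeros, then \eqref{d3} and $\delta'/\kappa'=\delta/\kappa$ give
$\kappa'/\kappa\to1$. In \eqref{two} we integrate the same kernel against
$\eta(w)\eta'(w')$, with $W=w+w'$. Hardy's inequality and Lemma
\ref{lem:weak}(iii) give $\sup_{w'}\int|W|^{-2}\eta(w)\,dw=O(\kappa^{-1})$, and
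likewise for $\eta'$. Hence the complement of $\CB\times\CB$ contributes
$O(\kappa^N)$. On $\CB\times\CB$, the mean of $|Y|^2/|W|^4$ is now
$(d-1)(\kappa+\kappa')(1+o(1))$. Thus
$\delta=4(d-1)(d-2)\kappa^2(1+o(1))$, which contradicts \eqref{d3}. This
completes the proof of Theorem \ref{thm:uniq}.\qed

\section{\bf CONCLUSIONS}

\noindent The reduced dispersion process converges to equilibrium at an
exponential rate independent of its initial point, for all parameters with
$\kappa_2>0$ for which it does not explode. In every dimension $d\geq2$, the
coalescing phase is the region $\tau A<h_d(\tau B)$. A flow of a given type can
enter it for some Stokes time if and only if $\wp>d/4$. In $d=2$ the boundary of
that region is exponentially close to the axis $B=0$ at small inertia.

We have not proved that the critical Stokes time is unique for every
$\wp>d/4$. This is equivalent to the strict monotonicity of $h_d(b)/b$ on
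$(0,\theta_*)$. It is supported by the simulations in \cite{MW,MWDWL}, and
Theorem \ref{thm:uniq} establishes it for $\wp$ close to $d/4$. The obstacle is
that $C$ itself is not admissible when $\wp>d/4$, so the kernel in \eqref{two}
changes sign. The monotonicity of $\lambda$ in $\wp$ observed numerically in
\cite{Horvai} remains open for a similar reason.

\appendix
\section{}
\label{app:A}

\noindent We prove Lemma \ref{lem:airy}. For $\theta=0$, take the point mass at
$w_+$.

Let $\theta>0$. On $\Sigma$, the operator $L_{C_\theta}$ is the generator of the
one-dimensional model with $\tau(A+2B)=2\theta$. By \cite[Secs.~7.1 and
9.1]{GHW}, it has a unique invariant probability measure $m_\theta$, this
measure has a smooth density, and $G(m_\theta)=\Lambda(\theta)+\frac12$. (The
function used there in place of $\psi$ differs from it by a smooth function on
$\Sigma$, which does not affect the mean.) We use the formula
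\cite[Sec.~9.11]{DLMF}
\[
\Ai(z)^2+\Bi(z)^2=\pi^{-3/2}\int_0^\infty t^{-1/2}\ee^{zt-t^3/12}\,dt .
\]
Substitute $t=2\sqrt z\,s$, and put $p=1/(4\theta)$ and $\sigma(s)=s-s^3/3$.
Then $2\Lambda(\theta)+1$ is the mean of $s$ for the weight
$s^{-1/2}\ee^{p\sigma(s)}$ on $(0,\infty)$, so it is positive. Moreover
$\Lambda(\theta)$ has the sign of
\[
\int_0^\infty(s-1)s^{-1/2}\ee^{p\sigma}ds
=\int_{\sqrt3}^\infty(s-1)s^{-1/2}\ee^{p\sigma}ds
-\int_0^{2/3}\big(j(s_-)-j(s_+)\big)\ee^{p\sigma}d\sigma .
\]
Here $j(s)=s^{-1/2}(1+s)^{-1}$, and $s_-<s_+$ are the two positive preimages of
$\sigma\in(0,\frac23)$. As $p$ grows from $0$ to $\infty$, the first integral on
the right decreases from $+\infty$ to $0$. The second is positive and
increasing, because $j$ is decreasing. So there is exactly one change of sign,
which defines $\theta_*$.

Let $\theta<0$. The Laplace transform calculation below is that of
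\cite{Piterbarg}; the case of imaginary noise is discussed in \cite{Horvai}.
The plane spanned by $e_1,e_2$ is invariant, and on it the process is
\eqref{red} with $\nu=0$, $\kappa_1=0$ and $\kappa_2=|\theta|$. Let $m_\theta$
be its invariant measure. Since $\dot x\geq\frac14-x^2$, the half-plane
$\{x\geq\frac12\}$ is forward invariant, and by Theorem \ref{thm:erg} it carries
$m_\theta$. We have $[\partial_y,[\partial_y,v]]=2\partial_x$, so the bracket
argument of Lemma \ref{lem:inv} shows that $m_\theta$ has a smooth density on
$S^2$. This density vanishes on $\{x<\frac12\}$, hence to infinite order at
$\infty$. All integrations by parts are therefore justified, and
$G(m_\theta)=\int x\,dm_\theta>\frac12$.

For $k\geq0$ put $\phi(k)=\int\ee^{-k(x+iy)}dm_\theta$. Invariance gives
$\phi''=(\frac14+|\theta|k)\phi$. As $\phi$ is bounded and $\phi(0)=1$, we find
$\phi(k)=\Ai(z+|\theta|^{1/3}k)/\Ai(z)$. Hence
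$G(m_\theta)=-\phi'(0)=\Lambda(\theta)+\frac12$, and $\Lambda(\theta)>0$.\qed

\end{document}
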